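# A short proof of the correspondence between indefinite nilsolitons and Einstein solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Rossi proved that a pseudo-Iwasawa metric Lie algebra is Einstein if and only if its nilpotent ideal satisfies a prescribed nilsoliton equation and its abelian factor satisfies a trace condition. We prove this directly from the definition of curvature. All the operators $z\mapsto\nabla_zx$ annihilate the abelian factor, so the whole Ricci tensor can be read off from one product of block triangular matrices. We also reprove their structure theorem for the nilsoliton derivation without moment maps or algebraic Lie algebras, and deduce all four cases of their correspondence.

## 1. Introduction

Lie algebras are real and finite-dimensional. A *metric* is a nondegenerate symmetric bilinear form of any signature, and curvature refers to the associated left-invariant metric. The *mean curvature vector* $H$ is defined by $\langle H,x\rangle=\operatorname{tr}\operatorname{ad}x$. It vanishes exactly when the Lie algebra is unimodular. A *nilsoliton* is a nilpotent metric Lie algebra whose Ricci operator is $\lambda I+D$, with $\lambda\in\mathbb R$ and $D$ a derivation.

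A *pseudo-Iwasawa decomposition* of a metric Lie algebra is an orthogonal direct sum $\mathfrak s=\mathfrak n\oplus\mathfrak a$, where $\mathfrak n$ is a nilpotent ideal, $\mathfrak a$ is an abelian subalgebra, and $\operatorname{ad}X$ is self-adjoint for every $X\in\mathfrak a$. We write $A_X=\operatorname{ad}X|_{\mathfrak n}$. Primes denote objects of $\mathfrak n$ with its induced metric.

The main theorem of Conti and Rossi is the following. Numbering follows the arXiv version of [3].

**Theorem 1** ([3, Theorem 3.9]). *Let $\mathfrak s=\mathfrak n\oplus\mathfrak a$ be a pseudo-Iwasawa decomposition, let $D=\operatorname{ad}H|_{\mathfrak n}$, and let $\lambda\in\mathbb R$. Then $\operatorname{Ric}=\lambda I$ on $\mathfrak s$ if and only if*

*(i) $\operatorname{Ric}'=\lambda I+D$, and*

*(ii) $\operatorname{tr}(A_XA_Y)=-\lambda\langle X,Y\rangle$ for all $X,Y\in\mathfrak a$.*

*In this case $\operatorname{tr}D^2=-\lambda\operatorname{tr}D$.*

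The action of $\mathfrak a$ need not be faithful or diagonalizable, $H$ may be null, and $\lambda$ may be zero.

To turn Theorem 1 into a two-way correspondence, Conti and Rossi use a second theorem.

**Theorem 2** ([3, Theorem 2.1]). *Let $\mathfrak n$ be a nilsoliton with Ricci operator $\lambda I+D$, and let $D=D_s+D_n$ be the Jordan decomposition. Then:*

*(a) $\operatorname{tr}(DE)=-\lambda\operatorname{tr}E$ for every $E\in\operatorname{Der}\mathfrak n$;*

*(b) every eigenvalue of $D$ lies in $\mathbb Q\lambda$;*

*(c) $D_s$ and $D_n$ are derivations, and $\operatorname{tr}(D_nE)=0$ for every $E\in\operatorname{Der}\mathfrak n$.*

Thus, for $\lambda=0$, $D$ is nilpotent and lies in the null space of the trace form on $\operatorname{Der}\mathfrak n$. For $\lambda\ne0$, $N=-D_s/\lambda$ has rational eigenvalues and is a Nikolayevsky derivation, that is, a semisimple derivation with $\operatorname{tr}(NE)=\operatorname{tr}E$ for all derivations $E$. (In [3] rationality is stated for $D$ but proved for $-D/\lambda$. This normalization is necessary, since rescaling the metric rescales $D$.)

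### Previous work

In the Riemannian case, the Ricci formula underlying Theorem 1 is in Wolter [10, Lemma 1.4] and Heber [4, Lemma 4.4], and the correspondence with nilsolitons is due to Lauret [8]. Rank-one extensions in indefinite signature were constructed by Yan [11] and Yan–Deng [12]. The general statements are due to Conti and Rossi, whose Ricci formula is the one quoted in the recent work of Kerr and Payne [7].

I know two routes to this formula.

* Conti and Rossi start from the four-term expression for the Ricci tensor in [2, Lemma 1.1]. They compute the adjoint maps, exterior derivatives, Killing form and mean curvature of the extension, using an orthonormal basis of $\mathfrak a$. They then evaluate three Ricci blocks separately [3, Lemmas 1.8, 1.9, 1.15, 3.7, 3.8 and Proposition 1.10].
* Jablonski, Petersen and Williams [6, §3.1], in the Riemannian case, compute the connection and six types of components of the curvature tensor, and then contract.

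The proof of Theorem 2 in [3] uses the moment map description of the Ricci operator, the Levi decomposition, Chevalley's structure theorem for algebraic Lie algebras, Cartan's criterion, Lie's theorem, and Nikolayevsky's existence and rationality theorem [9].

### What is new

The contribution is in the proofs.

For Theorem 1 we use two known facts, both reproved below. One is the Bochner-type identity (2), found for example in Boucetta–Tibssirte [1]. The other is $\nabla_X=0$ for $X\in\mathfrak a$, found for example in [6]. The new step, to my knowledge, is to combine them through the triangular form (4). The second fundamental form of $\mathfrak n$ sits in an off-diagonal block, which contributes nothing to the trace. Both earlier routes compute terms quadratic in the second fundamental form and then cancel them. Here those terms never arise. The proof uses no basis, computes no individual curvature components, and gives all three Ricci blocks at once.

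For Theorem 2, the only theorem of Lie theory we use is Engel's, and the cases $\lambda=0$ and $\lambda\neq0$ are treated together.

Section 2 is the complete proof of Theorem 1 and does not depend on the later sections.

## 2. Proof of Theorem 1

On any metric Lie algebra, the Levi-Civita connection is given by Koszul's formula
$$
2\langle\nabla_xy,z\rangle=\langle[x,y],z\rangle-\langle[x,z],y\rangle-\langle[y,z],x\rangle. \tag{1}
$$
Put $R_xz=\nabla_zx$. Then $\nabla_x$ is skew-adjoint and $R_x=\nabla_x-\operatorname{ad}x$, so $\operatorname{tr}R_x=-\langle H,x\rangle$.

By definition, $\operatorname{ric}(x,y)$ is the trace of $z\mapsto\nabla_z\nabla_xy-\nabla_x\nabla_zy-\nabla_{[z,x]}y$. This operator is
$$
R_{\nabla_xy}-\nabla_x\circ R_y+R_y\circ(\nabla_x-R_x).
$$
Its first term has trace $-\langle H,\nabla_xy\rangle=\langle R_Hx,y\rangle$. Since commutators are trace-free,
$$
\operatorname{ric}(x,y)=\langle R_Hx,y\rangle-\operatorname{tr}(R_xR_y). \tag{2}
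$$

Now let $\mathfrak s=\mathfrak n\oplus\mathfrak a$ be pseudo-Iwasawa, and let $v,w\in\mathfrak n$ and $X,Y\in\mathfrak a$.

**Vanishing traces.** The map $\operatorname{ad}'v$ sends each term of the lower central series of $\mathfrak n$ into the next, and the derivation $A_X$ preserves each term. So $\operatorname{ad}'v$ and $\operatorname{ad}'v\circ A_X$ are nilpotent, hence trace-free. As $[\mathfrak s,\mathfrak s]\subset\mathfrak n$, it follows that $H'=0$ and $H\in\mathfrak a$. The product of a skew-adjoint and a self-adjoint operator is also trace-free, so
$$
\operatorname{tr}(R'_vA_X)=\operatorname{tr}(\nabla'_v\circ A_X)-\operatorname{tr}(\operatorname{ad}'v\circ A_X)=0. \tag{3}
$$

**Triangular form.** Take $x=X$ in (1). The first two terms cancel because $\operatorname{ad}X$ is self-adjoint, and the third vanishes because $[\mathfrak s,\mathfrak s]\perp\mathfrak a$. Thus $\nabla_X=0$. Consequently $R_X=-\operatorname{ad}X$, and *every $R_x$ annihilates $\mathfrak a$*. Also, (1) applied to three vectors of $\mathfrak n$ shows that the $\mathfrak n$-component of $\nabla_wv$ is $\nabla'_wv$. Therefore, with respect to $\mathfrak n\oplus\mathfrak a$,
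$$
R_{v+X}=\begin{pmatrix}R'_v-A_X&0\\ *&0\end{pmatrix}. \tag{4}
$$

**Conclusion.** Substitute (4) and $R_H=-\operatorname{ad}H$ into (2):
$$
\begin{aligned}
\operatorname{ric}(v+X,w+Y)
&=-\langle Dv,w\rangle-\operatorname{tr}\big((R'_v-A_X)(R'_w-A_Y)\big)\\
&=\operatorname{ric}'(v,w)-\langle Dv,w\rangle-\operatorname{tr}(A_XA_Y).
\end{aligned}
$$
The second equality uses (3), and (2) for $\mathfrak n$. This bilinear form equals $\lambda\langle v,w\rangle+\lambda\langle X,Y\rangle$ exactly when (i) and (ii) hold. Finally, (ii) with $X=Y=H$ gives $\operatorname{tr}D^2=-\lambda\langle H,H\rangle=-\lambda\operatorname{tr}D$. ∎

## 3. Proof of Theorem 2

In this section everything takes place in $\mathfrak n$, so we omit primes.

**(a)** We must show that $\operatorname{tr}(\operatorname{Ric}\circ E)=0$ for every derivation $E$. The bilinear map
$$
S(x,y)=\nabla_{Ex}y+\nabla_x(Ey)-E\nabla_xy
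$$
is symmetric, because $S(x,y)-S(y,x)=[Ex,y]+[x,Ey]-E[x,y]=0$. As an operator in its first argument, $S(\cdot,y)=R_{Ey}+[R_y,E]$. Since $H=0$ and $\operatorname{tr}(R_y[R_y,E])=0$, identity (2) gives
$$
-\operatorname{ric}(Ey,y)=\operatorname{tr}(R_yR_{Ey})=\operatorname{tr}\big(R_y\circ S(\cdot,y)\big).
$$
Sum over an orthonormal basis $(e_i)$, with $\varepsilon_i=\langle e_i,e_i\rangle=\pm1$:
$$
-\operatorname{tr}(\operatorname{Ric}\circ E)=\sum_{i,j}\varepsilon_i\varepsilon_j\,\langle\nabla_{S(e_i,e_j)}e_j,e_i\rangle .
$$
The summand is antisymmetric in $i,j$, because $S$ is symmetric and each $\nabla_z$ is skew-adjoint. So the sum is zero.

**(b)** As in the rationality arguments of Heber [4] and Nikolayevsky [9], we test (a) on derivations built from the eigenspaces of $D$. The use of rational functionals is borrowed from the standard proof of Cartan's criterion [5, §4.3].

By taking real and imaginary parts, (a) extends to derivations of $\mathfrak n_{\mathbb C}$. Let $V_\alpha\subset\mathfrak n_{\mathbb C}$ be the generalized eigenspaces of $D$, with dimensions $m_\alpha$. The Leibniz formula
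$$
(D-\alpha-\beta)^k[x,y]=\sum_j\binom kj\big[(D-\alpha)^jx,\,(D-\beta)^{k-j}y\big]
$$
shows that $[V_\alpha,V_\beta]\subset V_{\alpha+\beta}$.

Let $W\subset\mathbb C$ be the $\mathbb Q$-span of $\lambda$ and the eigenvalues of $D$. Take any $\mathbb Q$-linear $f\colon W\to\mathbb Q$ with $f(\lambda)=0$. The operator acting on each $V_\alpha$ as the scalar $f(\alpha)$ is a derivation, so (a) gives
$$
\sum_\alpha m_\alpha f(\alpha)(\alpha+\lambda)=0.
$$
Applying $f$ yields $\sum_\alpha m_\alpha f(\alpha)^2=0$. Hence every such $f$ kills every eigenvalue, which means that the eigenvalues lie in $\mathbb Q\lambda$.

**(c)** The operator $D_s$ acts on $V_\alpha$ as $\alpha$, so it is a derivation. Hence so is $D_n$.

Let $\mathfrak k$ be the null space of the trace form on $\operatorname{Der}\mathfrak n$. It is an ideal, since the form is invariant. Its elements are nilpotent: each satisfies (a) with $\lambda=0$, and the proof of (b) used only (a). Moreover $[D,\operatorname{Der}\mathfrak n]\subset\mathfrak k$, because for all derivations $E,F$,
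$$
\operatorname{tr}([D,E]F)=\operatorname{tr}(D[E,F])=-\lambda\operatorname{tr}[E,F]=0.
$$

Take a composition series of the $\operatorname{Der}\mathfrak n$-module $\mathfrak n$, and let $U$ be one of its irreducible factors. Engel's theorem [5, §3.3] says that a Lie algebra of nilpotent operators on a nonzero finite-dimensional space has a nonzero common kernel. The common kernel of the ideal $\mathfrak k$ in $U$ is therefore a nonzero submodule, so $\mathfrak k$ acts trivially on $U$.

It follows that $D$ commutes with $\operatorname{Der}\mathfrak n$ on $U$, so its eigenspaces in $U$ are submodules. Its eigenvalues are real by (b), so $D$ is a scalar on $U$. Since $D_n$ is nilpotent and is a polynomial in $D$, it vanishes on $U$. Thus $D_nE$ vanishes on every factor of the series, and $\operatorname{tr}(D_nE)=0$. ∎

## 4. The four cases of the correspondence

The correspondence in [3] has four cases, according to whether $\lambda$ and $H$ vanish. They are covered by the next two corollaries, which recover [3, Corollaries 3.11, 3.13, 3.14, 4.6, Theorem 4.1 and Propositions 4.14, 4.18].

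**Corollary 3 (restriction).** *Let $\mathfrak s=\mathfrak n\oplus\mathfrak a$ be pseudo-Iwasawa with $\operatorname{Ric}=\lambda I$, so that $\operatorname{Ric}'=\lambda I+D$ with $D=A_H$.*

*(a) If $\mathfrak b\subset\mathfrak a$ is a nondegenerate subspace containing $H$, then $\mathfrak n\oplus\mathfrak b$ is Einstein with constant $\lambda$. In particular, if $H=0$ then $\mathfrak n$ is Einstein.*

*(b) If $\lambda\ne0$, then $\mathfrak n$ is the nilradical. If also $H\neq0$, then $\operatorname{tr}D=\langle H,H\rangle\ne0$, so (a) applies to $\mathfrak b=\mathbb RH$.*

*(c) If $\lambda=0$ and $H\ne0$, then $H$ is null. There exists $X\in\mathfrak a$ with $\operatorname{tr}A_X\ne0$, and (a) applies to the plane spanned by $H$ and any such $X$.*

*Proof.* (a) The mean curvature vector of $\mathfrak n\oplus\mathfrak b$ is still $H$, so conditions (i) and (ii) persist.

(b) Suppose $A_X$ is nilpotent. It commutes with every $A_Y$, so $\operatorname{tr}(A_XA_Y)=0$, and (ii) forces $X=0$. The nilradical thus contains $\mathfrak n$ and meets $\mathfrak a$ trivially, so it equals $\mathfrak n$. If $\operatorname{tr}D=0$, then $\operatorname{tr}D^2=0$. The eigenvalues of $D$ are real by Theorem 2(b), so $D=A_H$ is nilpotent and $H=0$.

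(c) By Theorem 2(b), $\langle H,H\rangle=\operatorname{tr}D=0$. The functional $X\mapsto\operatorname{tr}A_X=\langle H,X\rangle$ is nonzero, and any $X$ outside its kernel spans a nondegenerate plane with $H$. ∎

**Corollary 4 (extension).** *Let $\mathfrak n$ be a nilsoliton with Ricci operator $\lambda I+D$. Let $\mathfrak d\subset\operatorname{Der}\mathfrak n$ be a subalgebra of self-adjoint derivations containing $D$. Write $\tau(X,Y)=\operatorname{tr}(XY)$ on $\mathfrak d$, and let $\mathfrak d_0$ be its subspace of trace-free elements. In each case below, the orthogonal semidirect product $\mathfrak n\rtimes\mathfrak a$ is pseudo-Iwasawa and Einstein with constant $\lambda$.*

*(a) $\lambda\ne0$, $\tau$ is nondegenerate, and $\mathfrak a=\mathfrak d$ has the metric $-\tau/\lambda$.*

*(b) $\lambda=0$, $\tau=0$, and $\mathfrak a=\mathfrak d$ has any metric satisfying $\langle D,X\rangle=\operatorname{tr}X$ for all $X\in\mathfrak d$.*

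*(c) $\lambda=0$, $\tau=0$, $D=0$, $\mathfrak d_0\neq\mathfrak d$, and $\mathfrak a=\mathfrak d\oplus\mathbb RZ$ with $Z$ central. Here any metric on $\mathfrak d$ that is nondegenerate on $\mathfrak d_0$ is extended by $\langle Z,X\rangle=\operatorname{tr}X$ and $\langle Z,Z\rangle=0$.*

*Up to isometric isomorphism, every pseudo-Iwasawa Einstein Lie algebra with $\lambda\ne0$ arises from (a).*

*Proof.* A commutator in $\mathfrak d$ is both self-adjoint and skew-adjoint, so $\mathfrak d$ is abelian. The form in (c) is nondegenerate: if $X+tZ$ is in its kernel, then pairing with $Z$, $\mathfrak d_0$ and $\mathfrak d$ gives in turn $X\in\mathfrak d_0$, $X=0$ and $t=0$. So each extension is pseudo-Iwasawa, and (ii) holds by construction.

For (i) we need $A_H=D$. In (a), Theorem 2(a) gives $\langle D,X\rangle=-\operatorname{tr}(DX)/\lambda=\operatorname{tr}X$, so $H=D$. In (b), $H=D$ by hypothesis. In (c), $H=Z$ and $A_Z=0=D$.

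Conversely, when $\lambda\neq0$, condition (ii) shows that $X\mapsto A_X$ is an isometry of $\mathfrak a$ onto its image equipped with $-\tau/\lambda$. This image contains $A_H$, which is the nilsoliton derivation by (i). ∎

In case (b), every metric qualifies when $D=0$ and $\mathfrak d=\mathfrak d_0$. When $D\ne0$ and $\mathfrak d\ne\mathfrak d_0$, a suitable metric always exists. Indeed, $D\in\mathfrak d_0$ by Theorem 2(b). Choose $X_0\in\mathfrak d$ of trace one, and declare $D$ and $X_0$ null with $\langle D,X_0\rangle=1$. Then take the orthogonal sum with any metric on a complement of $\mathbb RD$ in $\mathfrak d_0$.
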